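\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{f_{\mathrm{H}}}
\newcommand{\fp}{f_{\mathrm{p}}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\uT}{\overline{T}}
\newcommand{\lT}{\underline{T}}

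\DeclareMathOperator{\dimloc}{dim_{loc}}
\DeclareMathOperator{\udimloc}{\overline{dim}_{loc}}
\DeclareMathOperator{\ldimloc}{\underline{dim}_{loc}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[The local multifractal formalism]{The range of validity of the local multifractal formalism in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the local multifractal formalism for measures on doubling metric spaces whose moment sums between two scales obey a power law near a given point. This covers Moran measures that locally resemble a quasi-Bernoulli measure, and answers a question of K\"aenm\"aki, Rajala and Suomala. For Moran measures, the increasing part of the spectrum needs only a weak bound on overlaps. The decreasing part needs a logarithmic separation condition, which we show to be sharp. At the endpoints of the spectrum the formalism can fail even for locally Bernoulli measures, but it holds at typical points where the spectrum is nondegenerate.
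\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis sorts the points of a metric space according to the local dimension
\[\dimloc(\mu,x)=\lim_{r\downarrow0}\log\mu(B(x,r))/\log r\]
of a measure $\mu$, and asks for the size of the resulting sets
\[E_\alpha=\{x:\dimloc(\mu,x)=\alpha\}.\]
If the scaling of $\mu$ varies from place to place, the question is best asked one neighbourhood at a time. Let $\fh(\alpha,x)$ and $\fp(\alpha,x)$ be the Hausdorff and packing dimensions of $E_\alpha$ in vanishingly small neighbourhoods of $x$, and let $\tau_q(\mu,x)$ be the local $L^q$-spectrum. The \emph{local multifractal formalism} is the identity
\begin{equation}\label{eq:formalism}
\fh(\alpha,x)=\fp(\alpha,x)=\inf_{q\in\R}\{q\alpha-\tau_q(\mu,x)\}.
\end{equation}
The definitions are given in Section \ref{sec:not}.

The global formalism is classical for self-similar measures with separation \cite{CM,AP} and for quasi-Bernoulli measures \cite{BMP,He}. Batakis and Testud \cite{BT} studied it for inhomogeneous Bernoulli products, and Feng \cite{Fe}, following \cite{FL}, derived it for general measures on $\R^d$ from a box-counting estimate inside every small ball. On the local side, Barral and Qu \cite{BQ} treated position dependent level sets of almost additive potentials, and Barral, Durand, Jaffard and Seuret \cite{BDJS} computed the local spectrum of the dyadic exponent for a Bernoulli measure with a varying parameter.

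The work closest to ours is that of K\"aenm\"aki, Rajala and Suomala \cite{KRS}; see also \cite{KLS}. They consider Moran constructions with disjoint pieces in a doubling metric space, with weights and contraction ratios governed by continuous functions of the position. They compute $\tau_q(\mu,x)$ in \cite[Theorem 4.2]{KRS}. Under two further separation conditions, called (M7) and (M8), they state \eqref{eq:formalism} for all $\alpha$ in the closed interval $[\amin(x),\amax(x)]$ of slopes of the spectrum \cite[Theorem 4.6]{KRS}. They ask in \cite[Remark 4.11]{KRS} whether the first of these results has a version for measures that locally resemble a quasi-Bernoulli measure.

We answer this question in Theorem \ref{thm:Lq}, and then examine which hypotheses \eqref{eq:formalism} really needs. Our main result, Theorem \ref{thm:main}, replaces the Bernoulli structure by a power law for moment sums between two scales. This power law is assumed only at the point $x$, and the spectrum need not be differentiable. On the increasing part of the spectrum we use neither (M7) nor (M8), and the pieces may intersect. On the decreasing part we use only a logarithmic weakening of (M7). Example \ref{ex:sep} shows that no fixed power loss can be allowed in that condition: the whole decreasing part may then disappear. For the increasing part we also have a result for arbitrary measures, with no Moran structure (Theorem \ref{thm:uniform}).

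The endpoints behave differently. Example \ref{ex:end} shows that \eqref{eq:formalism} can fail there under all the hypotheses of \cite{KRS}, so the closed interval in \cite[Theorem 4.6]{KRS} has to be replaced by the open one. Corollary \ref{cor:all} restores the formalism for every $\alpha\in\R$ at all nondegenerate points outside a meagre set.

Section \ref{sec:not} fixes the notation and gives the upper bound in \eqref{eq:formalism}. Section \ref{sec:two} contains a lower bound for the level sets of an arbitrary measure, and its first application. In Section \ref{sec:moran} we introduce Moran measures, compute their local $L^q$-spectra, prove the main theorem, and show that it is sharp.

\section{Notation and preliminaries}\label{sec:not}

Throughout, $X$ is a complete doubling metric space. Thus there are $C_X\ge1$ and $D>0$ such that, for $0<r\le R$, a ball of radius $R$ contains at most $C_X(R/r)^D$ points with mutual distances greater than $r$. Balls are closed, hence compact, and come with a centre and a radius $r(B)$. The concentric ball with twice the radius is $2B$. A \emph{packing} is a collection of disjoint balls. It is an \emph{$r$-packing of $A$} if the radii equal $r$ and the centres lie in $A$. Measures are nontrivial, Borel regular, and finite on bounded sets.

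For a bounded set $A$, $q\in\R$ and $x\in\spt(\mu)$, let
\begin{gather*}
S_q(\mu,A,r)=\sup\Bigl\{\sum_{B\in\BB}\mu(B)^q:\BB\text{ is an $r$-packing of }A\cap\spt(\mu)\Bigr\},\\
\tau_q(\mu,A)=\liminf_{r\downarrow0}\frac{\log S_q(\mu,A,r)}{\log r},\qquad \tau_q(\mu,x)=\lim_{t\downarrow0}\tau_q(\mu,B(x,t)).
\end{gather*}
The function $q\mapsto\tau_q(\mu,x)$ is concave, and finite for $q\ge0$. With the convention that the empty set has dimension $-\infty$, we put
\[\fh(\alpha,x)=\lim_{t\downarrow0}\dimh(E_\alpha\cap B(x,t)),\qquad \fp(\alpha,x)=\lim_{t\downarrow0}\dimp(E_\alpha\cap B(x,t)).\]
The Legendre transform of a function $g$ is $g^*(\alpha)=\inf_{q\in\R}\{q\alpha-g(q)\}$.

In an expression such as $R^{o(1)}$, the term $o(1)$ may have either sign and tends to zero as $R\downarrow0$. The convergence is uniform over the balls and words under consideration and over $q$ in compact sets. It may depend on the parameter $\theta$ introduced below.

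The next two lemmas are standard.

\begin{lemma}\label{lem:greedy}
Suppose that each ball in a finite family $\BB$ meets at most $M$ members of $\BB$, itself included. Then there is a packing $\CC\subset\BB$ with $\sum_{B\in\BB}\mu(B)^q\le M\sum_{B\in\CC}\mu(B)^q$ for all $q\ge0$.
\end{lemma}

\begin{proof}
Go through the balls in order of decreasing measure, and keep a ball if it misses those kept earlier. Every ball meets a kept ball of at least the same measure.
\end{proof}

\begin{lemma}\label{lem:upper}
For all $x\in\spt(\mu)$ and $\alpha\in\R$ we have $\fh(\alpha,x)\le\fp(\alpha,x)\le\inf_{q\in\R}\{q\alpha-\tau_q(\mu,x)\}$.
\end{lemma}

\begin{proof}
Fix $q\in\R$, $t,\eps>0$ and $\tau<\tau_q(\mu,B(x,t))$. The set $E_\alpha\cap B(x,t)$ is covered by the sets
\[F_j=\{y\in B(x,t):r^{\alpha+\eps}\le\mu(B(y,r))\le r^{\alpha-\eps}\text{ for all }r\le1/j\}.\]
For small $r$, an $r$-packing of $F_j$ has at most $r^{\tau-q\alpha-|q|\eps}$ elements. Hence $\dimp(E_\alpha\cap B(x,t))\le q\alpha-\tau+|q|\eps$, which gives the claim.
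\end{proof}

We also use the following result; see \cite[Theorem 3.1]{KRS2} and \cite[Theorem 2.2]{KRS}. Here $\ldimloc$ and $\udimloc$ are the lower and upper local dimensions.

\begin{theorem}\label{thm:atone}
For $\mu$-almost all $x\in X$,
\[\lim_{q\downarrow1}\frac{\tau_q(\mu,x)}{q-1}\le\ldimloc(\mu,x)\le\udimloc(\mu,x)\le\lim_{q\uparrow1}\frac{\tau_q(\mu,x)}{q-1}\le D.\]
\end{theorem}

The last inequality follows from concavity, since $\tau_1(\mu,x)=0$ and $\tau_0(\mu,x)\ge-D$.

\section{Level sets via two-scale moment sums}\label{sec:two}

A lower bound for $\dimh(E_\alpha)$ is usually obtained from a Gibbs measure whose parameter $q$ is tuned to $\alpha$. In a fixed neighbourhood of $x$, we will know $\mu$ only up to an error that does not vanish at small scales. A fixed $q$ would then give local dimensions close to $\alpha$, but not equal to it. We therefore change $q$ at every step, in proportion to the error accumulated so far.

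Choosing the next move from the current error, and estimating the square of that error, is the idea behind Blackwell's approachability theorem \cite{Bl}. The use of nested balls on which $\mu$ is nearly doubling follows Feng \cite[Section 2]{Fe}. His criterion asks for many balls with an almost prescribed measure, with an accuracy that improves as the scale decreases. Theorem \ref{thm:steer} asks only for lower bounds on moment sums.

\subsection{A lower bound for level sets}

\begin{theorem}\label{thm:steer}
Let $\mu$ be a measure on $X$, let $\alpha,s\in\R$ and $K\ge1$, and let $\FF$ be a collection of balls centred in $\spt(\mu)$. Suppose that for every $0<\theta<1$ there is $R_\theta>0$ such that to each $B\in\FF$ with $R=r(B)\le R_\theta$ one can assign a packing $\CC\subset\FF$ satisfying
\begin{enumerate}
\item[(A1)] $2B'\subset B$ and $R^{1+2\theta}\le r(B')\le R^{1+\theta/2}$ for all $B'\in\CC$,
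\item[(A2)] $\mu(B')\ge R^{K\theta}\mu(B)$ for all $B'\in\CC$,
\item[(A3)] $\displaystyle\sum_{B'\in\CC}\Bigl(\frac{\mu(B')}{\mu(B)}\Bigr)^q\Bigl(\frac{r(B')}{R}\Bigr)^{s-q\alpha}\ge1$ whenever $|q|\le1/\theta$.
\end{enumerate}
Then every $B_0\in\FF$ of small enough radius contains a nonempty compact set $F\subset E_\alpha$ with $\dimh(F)\ge s$.
\end{theorem}

\begin{proof}
Put $A=2K+|\alpha|$, $b=4D+|s|+2$ and $c=2b+2A^2$. For a small ball $B$, let $\ell(B)=-\log r(B)$ and $\theta(B)=1/j$, where $j$ is the largest integer with $2\le j\le\ell(B)^{1/2}$ and $r(B)\le R_{1/j}$. Then $\theta(B)\to0$ and $\theta(B)\ell(B)\to\infty$ as $r(B)\to0$. We take $B_0$ so small that
\begin{equation}\label{eq:small}
c\,\theta(B)^{3/2}\le1\quad\text{and}\quad\theta(B)\ell(B)\ge2\log(2C_X)\qquad\text{whenever }r(B)\le r(B_0).
\end{equation}
The error to be controlled is
\[\Delta(B)=\log\frac{\mu(B_0)}{\mu(B)}-\alpha\bigl(\ell(B)-\ell(B_0)\bigr).\]

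We construct a tree of balls in $\FF$ with root $B_0$, together with masses $\nu(B)$, starting from $\nu(B_0)=1$. Suppose that a chain $B_0\supset\dots\supset B_n$ of the tree has been constructed. Write $\ell_k$, $\theta_k$, $\Delta_k$ for the values at $B_k$, and set
\[w_k=\max_{j\le k}\theta_j^{1/2}\ell_j,\qquad q_k=\Delta_k/w_k.\]
Assume that $|q_n|\le1/\theta_n$, which is true for $n=0$. Let $\CC$ be the packing assigned to $B_n$ and $\theta_n$. For $B'\in\CC$ put $h=\ell(B')-\ell_n$ and $g=\Delta(B')-\Delta_n$. By (A1)--(A3),
\begin{equation}\label{eq:step}
\tfrac12\theta_n\ell_n\le h\le2\theta_n\ell_n,\qquad|g|\le Ah,\qquad\sum_{B'\in\CC}e^{-q_ng-sh}\ge1.
\end{equation}
Since $\#\CC\le C_Xe^{2D\theta_n\ell_n}$, the balls with $q_ng>bh$ contribute at most
\[C_Xe^{2D\theta_n\ell_n}e^{-(b+s)\theta_n\ell_n/2}\le C_Xe^{-\theta_n\ell_n}\le\tfrac12\]
to the sum. We discard them. The remaining balls are the children of $B_n$, and we divide $\nu(B_n)$ among them in proportion to $e^{-q_ng-sh}$. Along any chain, with $h_k=\ell_{k+1}-\ell_k$ and $g_k=\Delta_{k+1}-\Delta_k$, we then have
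\begin{equation}\label{eq:child}
q_kg_k\le bh_k\quad\text{and}\quad\nu(B_{k+1})\le2e^{-q_kg_k-sh_k}\nu(B_k).
\end{equation}
As $h_k\le2w_k$, it follows that
\[\Delta_{k+1}^2-\Delta_k^2=2w_kq_kg_k+g_k^2\le cw_kh_k.\]
Summing over $k\le n$ and using the monotonicity of $w_k$ gives
\begin{equation}\label{eq:error}
\Delta_{n+1}^2\le cw_{n+1}\ell_{n+1}.
\end{equation}
Hence $q_{n+1}^2\le c\,\theta_{n+1}^{-1/2}\le\theta_{n+1}^{-2}$ by \eqref{eq:small}, and the construction can be continued.

The balls of each generation are disjoint. The points that lie in a ball of every generation form a nonempty compact set $F$, and $\nu$ extends to a probability measure on $F$. Let $z\in F$, and let $(B_n)$ be the chain containing $z$. Since $\theta_n\to0$ and $h_n\to\infty$, we have $\ell_{n+1}/\ell_n\to1$, $w_n=o(\ell_n)$ and $n=o(\ell_n)$. By \eqref{eq:error},
\begin{equation}\label{eq:muB}
\mu(B_n)=e^{-\alpha\ell_n+o(\ell_n)}.
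\end{equation}
Moreover, \eqref{eq:step} gives
\[q_kg_k=\frac{\Delta_{k+1}^2-\Delta_k^2-g_k^2}{2w_k}\ge\frac{\Delta_{k+1}^2}{2w_{k+1}}-\frac{\Delta_k^2}{2w_k}-A^2\theta_k^{1/2}h_k.\]
The first two terms on the right telescope, and $\Delta_0=0$. Thus $\sum_{k<n}q_kg_k\ge-A^2\sum_{k<n}\theta_k^{1/2}h_k=o(\ell_n)$, and \eqref{eq:child} yields
\begin{equation}\label{eq:nuB}
\nu(B_n)\le e^{-s\ell_n+o(\ell_n)}.
\end{equation}
If $r(B_{n+2})<\rho\le r(B_{n+1})$, then $B_{n+3}\subset B(z,\rho)\subset2B_{n+1}\subset B_n$. So \eqref{eq:muB} and \eqref{eq:nuB} imply $\dimloc(\mu,z)=\alpha$ and $\ldimloc(\nu,z)\ge s$. This holds for every $z\in F$, and the mass distribution principle finishes the proof.
\end{proof}

\subsection{Measures with a uniform local spectrum}

We call a ball $B=B(y,5R)$ with $y\in\spt(\mu)$ and $R<1/e$ \emph{almost doubling} if $\mu(B)\le\log(1/R)\,\mu(B(y,R))$. We say that the spectrum of $\mu$ is \emph{uniform at $x$ for the exponent $q$} if $\tau=\tau_q(\mu,x)$ is finite and every $\eps>0$ admits a neighbourhood $V$ of $x$ with the following property. For each $0<\theta<1$, all sufficiently small almost doubling balls $B=B(y,5R)\subset V$ satisfy
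\begin{equation}\label{eq:uniform}
R^{\theta(\tau+\eps)}\le\frac{S_q(\mu,B(y,2R),R^{1+\theta})}{\mu(B)^q}\le\frac{S_q(\mu,B(y,3R),R^{1+\theta})}{\mu(B)^q}\le R^{\theta(\tau-\eps)}.
\end{equation}
The threshold for the radius may depend on $\theta$, but $V$ may not. The two scales are coupled as in the Assouad and lower spectra of Fraser and Yu \cite{FY}.

\begin{theorem}\label{thm:uniform}
Let $\mu$ be a measure on $X$, $x\in\spt(\mu)$ and $0<q_1<q_2$. Suppose that the spectrum is uniform at $x$ for all $q\in[q_1,q_2]$. If the minimum of $q\mapsto q\alpha-\tau_q(\mu,x)$ on $[q_1,q_2]$ is attained at neither endpoint, then \eqref{eq:formalism} holds and the common value is this minimum. If $\mu$ is doubling on its support, then the restriction $q_1>0$ is not needed.
\end{theorem}

\begin{proof}
Write $\varphi(q)=q\alpha-\tau_q(\mu,x)$, and let $f=\varphi(q_0)$ be the minimum. By Lemma \ref{lem:upper}, it is enough to show that $\fh(\alpha,x)\ge s$ for each $s<f$. Choose $0<\eps<1$ and $K\ge1$ with
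\[4\eps<\min\{f-s,\varphi(q_1)-f,\varphi(q_2)-f\},\qquad Kq_1\ge D+2+\max_{q_1\le q\le q_2}|\tau_q(\mu,x)|.\]
Let $J\ni q_0,q_1,q_2$ be a finite $\eps/(K+|\alpha|+1)$-dense subset of $[q_1,q_2]$. Let $V$ be an arbitrarily small open neighbourhood of $x$ in which \eqref{eq:uniform} holds for all $q\in J$, and let $\FF$ consist of the almost doubling balls in $V$. There are arbitrarily small balls in $\FF$. Otherwise $\mu(B(y,5^{-n}))$ would decay superexponentially for every $y\in V$, contrary to Theorem \ref{thm:atone}. We verify the hypotheses of Theorem \ref{thm:steer}.

Fix $\theta$ and a small ball $B=B(y,5R)\in\FF$, and put $r=R^{1+\theta}$. Let $Y$ be a maximal subset of $B(y,2R)\cap\spt(\mu)$ with mutual distances greater than $r$. Each ball of an $r$-packing of $B(y,2R)\cap\spt(\mu)$ lies in some $B(z,2r)$ with $z\in Y$, and each $B(z,2r)$ contains boundedly many of them. Hence, for $q\in J$ and a constant $C$,
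\begin{equation}\label{eq:net}
S_q(\mu,B(y,2R),r)\le C\sum_{z\in Y}\mu(B(z,2r))^q.
\end{equation}
The points with $\mu(B(z,2r))<R^{K\theta}\mu(B)$ contribute $O(R^{\theta(Kq-D)})\mu(B)^q$ to the sum. By \eqref{eq:uniform} and the choice of $K$, we may remove them from $Y$ at the cost of doubling $C$.

For $z\in Y$, let $k\ge0$ be the least integer such that, with $\rho=2\cdot5^kr$, either $\rho>R^{1+\theta/2}$ or the ball $B_z=B(z,5\rho)$ is almost doubling. By minimality,
\[(\log(1/R))^kR^{K\theta}\mu(B)\le\mu(B(z,\rho))\le\mu(B).\]
Thus $k=o(\log(1/R))$ and $\rho=R^{1+\theta+o(1)}$. In particular, the second alternative holds, $2B_z\subset B(y,3R)$, and $B_z\in\FF$. Each $B_z$ meets at most $R^{-o(1)}$ of the others. Let $\CC$ be the packing that Lemma \ref{lem:greedy} selects from these balls. It satisfies (A1), and (A2) with $K+1$ in place of $K$. We claim that, for $q\in J$,
\begin{equation}\label{eq:compare}
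R^{o(1)}S_q(\mu,B(y,2R),r)\le\sum_{B'\in\CC}\mu(B')^q\le R^{-o(1)}S_q(\mu,B(y,3R),r).
\end{equation}
The first inequality follows from \eqref{eq:net}. For the second, cover $B'\cap\spt(\mu)$ by $R^{-o(1)}$ balls of radius $r$ centred in that set, and pick one of largest measure. Each of the balls picked for the various $B'\in\CC$ meets at most $R^{-o(1)}$ of the others, so Lemma \ref{lem:greedy} applies again.

Write the sum in (A3) as $R^{-\theta H(q)}$. The function $H$ is convex on $\R$, and for small $R$ it is Lipschitz with constant $K+|\alpha|+1$. By \eqref{eq:uniform} and \eqref{eq:compare}, $|H(q)-\varphi(q)+s|\le2\eps$ for $q\in J$. Consequently $H\ge f-s-3\eps>0$ on $[q_1,q_2]$, and both $H(q_1)$ and $H(q_2)$ exceed $H(q_0)$. By convexity, $H>0$ on all of $\R$. This is (A3), and Theorem \ref{thm:steer} gives $\dimh(E_\alpha\cap V)\ge s$.

If $\mu$ is doubling on its support, then all small balls centred there are almost doubling. Take $\CC$ to be a maximal $r$-packing of $B(y,2R)\cap\spt(\mu)$. Then $\mu(B')\ge R^{K\theta}\mu(B)$ with $K$ determined by the doubling constant of $\mu$, and \eqref{eq:compare} holds for all $q\in\R$. The previous paragraph applies unchanged.
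\end{proof}

\section{Local spectra and multifractal formalism for Moran measures}\label{sec:moran}

\subsection{Moran constructions and measures}

Let $\Sigma$ be a nonempty closed subset of $\{1,\dots,m\}^\N$, and let $\Sigma_*$ be the set of finite prefixes of its elements, including the empty word. For $\iii\in\Sigma_*$, we write $|\iii|$ for its length, $[\iii]\subset\Sigma$ for its cylinder, and $\iii^-$ for $\iii$ without its last letter. The notation $\jjj\succeq\iii$ means that $\jjj$ extends $\iii$. Let $\{E_\iii:\iii\in\Sigma_*\}$ be compact subsets of $X$ with $d_\iii=\diam(E_\iii)>0$, and for small $R$ set
\[\Gamma(R)=\{\iii\in\Sigma_*:d_\iii\le R<d_{\iii^-}\}.\]
We call the collection a \emph{Moran construction} if the following two conditions hold.
\begin{enumerate}
\item[(C1)] $E_\iii\subset E_{\iii^-}$ for all nonempty $\iii$, and $\max_{|\iii|=n}d_\iii\to0$ as $n\to\infty$.
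\item[(C2)] Every ball of radius $R$ meets $E_\iii$ for at most $N(R)=R^{-o(1)}$ words $\iii\in\Gamma(R)$.
\end{enumerate}
The cylinders of $\Gamma(R)$ form a finite partition of $\Sigma$. Let $\pi\colon\Sigma\to X$ send a sequence to the point common to the sets of its prefixes, and let $E=\pi(\Sigma)$. A \emph{Moran measure} is the image $\mu$ under $\pi$ of a probability measure $\tilde\mu$ with support $\Sigma$. We write $\mu_\iii=\tilde\mu([\iii])$. Then $\mu_\iii\le\mu(E_\iii)$, and $\mu(B)$ is at most the sum of $\mu_\iii$ over those $\iii\in\Gamma(R)$ for which $E_\iii$ meets $B$.

For negative $q$ we will use a logarithmic form of the strong open set condition.
\begin{enumerate}
\item[(S)] There is a function $\sigma\ge0$ with $\sigma(R)\to0$ as $R\downarrow0$ such that, for small $R$, each $\iii\in\Gamma(R)$ has a point $z\in\pi([\iii])$ with $B(z,R^{1+\sigma(R)})\cap\pi(\Sigma\setminus[\iii])=\emptyset$.
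\end{enumerate}

\begin{lemma}\label{lem:sums}
Let $\mu$ be a Moran measure and $A\subset X$ a bounded set. Let $W^-$ and $W^+$ be the sums of $\mu_\jjj^q$ over the words $\jjj\in\Gamma(r)$ with $E_\jjj\subset A$ and with $\dist(E_\jjj,A)\le r$, respectively.
\begin{enumerate}
\item For all $q\in\R$ we have $S_q(\mu,A,r)\le r^{-o(1)}W^+$.
\item If $q\ge0$, then $S_q(\mu,A,r)\ge r^{o(1)}W^-$.
\item If $q<0$ and \textup{(S)} holds, then $S_q(\mu,A,r^{1+\sigma(r)}/2)\ge W^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an $r$-packing of $A\cap E$. Each of its balls contains some $E_\jjj$ with $\jjj\in\Gamma(r)$, and different balls give different words. This proves (1) for $q<0$. Each ball $B$ also meets some $E_\jjj$, $\jjj\in\Gamma(r)$, with $\mu(B)\le N(r)\mu_\jjj$, and each such set meets boundedly many balls of the packing. This proves (1) for $q\ge0$.

For (2), choose $z_\jjj\in\pi([\jjj])$. The ball $B(z_\jjj,r)$ has measure at least $\mu_\jjj$ and meets $O(N(r))$ of the other such balls, so Lemma \ref{lem:greedy} applies. For (3), take the points $z_\jjj$ from (S). The balls $B(z_\jjj,r^{1+\sigma(r)}/2)$ are disjoint and have measure at most $\mu_\jjj$.
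\end{proof}

For $0<\theta<1$ and $\iii\in\Gamma(R)$, define
\[T_\iii(q)=T_\iii(q,R,\theta)=\frac1{\theta\log R}\log\sum_{\jjj\in\Gamma(R^{1+\theta}),\ \jjj\succeq\iii}\Bigl(\frac{\mu_\jjj}{\mu_\iii}\Bigr)^q.\]
This function is concave and nondecreasing, and $T_\iii(1)=0$. For an open set $V$ meeting $E$, let $\Gamma(R,V)=\{\iii\in\Gamma(R):E_\iii\subset V\}$ and
\[\lT(q,V)=\inf_{0<\theta<1}\liminf_{R\downarrow0}\min_{\iii\in\Gamma(R,V)}T_\iii(q),\qquad\uT(q,V)=\sup_{0<\theta<1}\limsup_{R\downarrow0}\max_{\iii\in\Gamma(R,V)}T_\iii(q).\]
We say that $\mu$ is \emph{homogeneous at $x\in E$} if, for every $q\in\R$, these two quantities tend to the same finite limit $T(q,x)$ as $V$ shrinks to $x$.

Suppose that $\lT(-1,V)>-K$. Then for each $\theta$ and all small $R$,
\begin{equation}\label{eq:K}
\mu_\jjj\ge R^{K\theta}\mu_\iii\qquad\text{if }\iii\in\Gamma(R,V),\ \jjj\in\Gamma(R^{1+\theta})\text{ and }\jjj\succeq\iii.
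\end{equation}
The functions $T_\iii$ are therefore $K$-Lipschitz. So if $\mu$ is homogeneous at $x$, then for each compact interval $I$ and each $\eps>0$ there is a neighbourhood $V$ of $x$ such that, for every $\theta$ and all small $R$,
\begin{equation}\label{eq:hom}
|T_\iii(q)-T(q,x)|\le\eps\qquad\text{for all }q\in I\text{ and }\iii\in\Gamma(R,V).
\end{equation}

We now describe the principal example. Let $\Sigma=\{1,\dots,m\}^\N$. A function $\phi\colon\Sigma_*\to(0,\infty)$ is \emph{quasi-multiplicative} if $\phi(\iii\jjj)/(\phi(\iii)\phi(\jjj))$ is bounded away from $0$ and $\infty$. A \emph{model} is a pair $(p,\lambda)$ of quasi-multiplicative functions such that $p(\jjj)$ is the mass of $[\jjj]$ under a probability measure, and $\lambda(\jjj)\le Ce^{-c|\jjj|}$ for some $C,c>0$. Its pressure
\[P(q,\tau)=\lim_{n\to\infty}\frac1n\log\sum_{|\jjj|=n}p(\jjj)^q\lambda(\jjj)^{-\tau}\]
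is continuous, and increases strictly from $-\infty$ to $\infty$ as a function of $\tau$. We say that $\mu$ is \emph{locally quasi-Bernoulli at $x$} with model $(p,\lambda)$ if for every $\eps>0$ there are a neighbourhood $V$ of $x$ and a function $\omega$, with $\omega(t)=o(\log(1/t))$ as $t\downarrow0$, such that
\begin{equation}\label{eq:qB}
\Bigl|\log\frac{\mu_{\iii\jjj}}{\mu_\iii\,p(\jjj)}\Bigr|+\Bigl|\log\frac{d_{\iii\jjj}}{d_\iii\,\lambda(\jjj)}\Bigr|\le\eps|\jjj|+\omega(d_\iii)\qquad\text{whenever }E_\iii\subset V\text{ and }\jjj\in\Sigma_*.
\end{equation}

\subsection{The local $L^q$-spectrum}

\begin{theorem}\label{thm:Lq}
Let $\mu$ be a Moran measure.
\begin{enumerate}
\item If $\mu$ is homogeneous at $x$, then $\tau_q(\mu,x)\ge T(q,x)$ for all $q\in\R$. Equality holds for $q\ge0$, and under \textup{(S)} for all $q\in\R$.
\item If $\mu$ is locally quasi-Bernoulli at $x$, then it is homogeneous at $x$, and $T(q,x)$ is the unique $\tau$ with $P(q,\tau)=0$.
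\item If $\mu$ is locally quasi-Bernoulli at $\mu$-almost every $x$, with model $(p_x,\lambda_x)$, then
\[\dimloc(\mu,x)=\lim_{n\to\infty}\frac{\sum_{|\jjj|=n}p_x(\jjj)\log p_x(\jjj)}{\sum_{|\jjj|=n}p_x(\jjj)\log\lambda_x(\jjj)}\qquad\text{for $\mu$-almost all }x.\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $q$ and $\eps$, take $V$ from \eqref{eq:hom}, and let $E_\kkk\subset V$. Choose $R_0<\min\{1,d_\kkk\}$ so that \eqref{eq:hom} holds for $\theta=1/2$ and $R\le R_0$. Every small $r$ can be written as $R^{(3/2)^n}$ with $R_0^{3/2}<R\le R_0$. Applying \eqref{eq:hom} $n$ times gives
\begin{equation}\label{eq:iterate}
C^{-1}r^{T(q,x)+\eps}\le\sum_{\jjj\in\Gamma(r),\ \jjj\succeq\kkk}\mu_\jjj^q\le Cr^{T(q,x)-\eps},
\end{equation}
with $C$ independent of $r$. Now let $A=B(x,t)$, where $B(x,3t)\subset V$. This ball contains some $E_\kkk$. On the other hand, if $r\le t$, then every word in the sum $W^+$ of Lemma \ref{lem:sums} extends one of the finitely many words of $\Gamma(t,V)$. The claims follow from Lemma \ref{lem:sums} and \eqref{eq:iterate}.

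(2) Let $P(q,\tau)=0$ and $\phi=p^q\lambda^{-\tau}$. The sums $Z_n=\sum_{|\jjj|=n}\phi(\jjj)$ are sub- and supermultiplicative up to a constant and have zero growth rate. Hence they are bounded away from $0$ and $\infty$. If the cylinders of a finite set $\Xi\subset\Sigma_*$ partition $\Sigma$, then for large $n$ the sum $Z_n$ is comparable to $\sum_{\jjj\in\Xi}\phi(\jjj)Z_{n-|\jjj|}$. Therefore
\begin{equation}\label{eq:cut}
C^{-1}\le\sum_{\jjj\in\Xi}\phi(\jjj)\le C,
\end{equation}
with $C$ independent of $\Xi$.

Let $0<\eps<c/2$, take $V$ from \eqref{eq:qB}, and let $V'$ be an open neighbourhood of $x$ at positive distance from $X\setminus V$. Let $\iii\in\Gamma(R,V')$ and $L=\log(1/R)$. By (C1), $d_{\iii^-}\to0$ uniformly as $R\downarrow0$, so $E_{\iii^-}\subset V$ for small $R$. Applying \eqref{eq:qB} to $\iii^-$ and a single letter shows that $d_\iii=R^{1+o(1)}$. In the same way, $d_{\iii\jjj}=R^{1+\theta+o(1)}$ for all $\jjj$ in $\Xi=\{\jjj:\iii\jjj\in\Gamma(R^{1+\theta})\}$. For these words \eqref{eq:qB} gives
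\[|\log\lambda(\jjj)+\theta L|\le\eps|\jjj|+o(L),\qquad\text{and hence}\qquad|\jjj|\le2\theta L/c+o(L).\]
Using \eqref{eq:qB} once more, we get
\[\Bigl|q\log\frac{\mu_{\iii\jjj}}{\mu_\iii}-\log\phi(\jjj)+\tau\theta L\Bigr|\le\frac{2\eps}{c}(|q|+|\tau|)\theta L+o(L).\]
By \eqref{eq:cut}, $|T_\iii(q)-\tau|\le2\eps(|q|+|\tau|)/c+o(1)$. Since $V'$ does not depend on $\theta$, this proves (2).

(3) On a full shift, an almost additive sequence of potentials with bounded variation has a unique equilibrium measure \cite{Ba}, and the pressure is $C^1$ on a finite-dimensional space of such sequences \cite{BD}. This applies to $\log p_x$ and $\log\lambda_x$, whose $n$th terms are constant on cylinders of length $n$. So $P$ is $C^1$. Its gradient is the limit of the gradients of the convex functions that define it. As $P(1,0)=0$ and $\partial_\tau P\ge c$, implicit differentiation shows that $T(\cdot,x)$ is differentiable at $1$, with derivative equal to the stated limit. Now use (1) and Theorem \ref{thm:atone}.
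\end{proof}

\begin{remark}\label{rem:KRS}
We check that the setting of \cite{KRS} is a special case. There $\Sigma$ is the full shift. Conditions (M1)--(M5) require (C1), that sets of the same generation are disjoint, that each $E_\iii$ contains a ball of radius comparable to $d_\iii$, and that $d_{\iii^-}/d_\iii$ is bounded. Then (C2) holds with $N$ bounded, since $X$ is doubling. Condition (M7) says that each $E_\iii$ with $\iii\in\Gamma(R)$ contains a ball of radius comparable to $R$ centred in $E$, and this implies (S). Condition (M8) says that, for each $y\in E$, the smallest construction set containing $B(y,r)\cap E$ has diameter $r^{1+o(1)}$. We never use it.

In addition, \cite{KRS} assumes that there are continuous functions $p_i,r_i\colon E\to(0,1)$ such that, uniformly over $y\in\pi([\kkk])$ as $|\kkk|\to\infty$,
\[\mu_{\kkk i}/\mu_\kkk-p_i(y)\to0\qquad\text{and}\qquad\Bigl|\log d_\kkk-\sum_{l\le|\kkk|}\log r_{k_l}(y)\Bigr|\le\delta_{|\kkk|}|\kkk|,\quad\delta_n\downarrow0.\]
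The second requirement is (M6). We call (M1)--(M6), together with the first requirement, the \emph{Bernoulli setting}. Put $p(\jjj)=\prod_lp_{j_l}(x)$ and $\lambda(\jjj)=\prod_lr_{j_l}(x)$. Apply (M6) to $\iii$ and $\iii\jjj$ with the same $y\in\pi([\iii\jjj])$. For small $V$, the left-hand side of \eqref{eq:qB} is then at most $\eps|\jjj|+2\delta_{|\iii|}|\iii|$, and $|\iii|=O(\log(1/d_\iii))$. So $\mu$ is locally quasi-Bernoulli at every point, and the equation $P(q,\tau)=0$ becomes $\sum_ip_i(x)^qr_i(x)^{-\tau}=1$.
\end{remark}

\subsection{The multifractal formalism}

Suppose that $\mu$ is homogeneous at $x$. The function $T(\cdot,x)$ is concave and Lipschitz. We denote its Legendre transform by $T^*(\cdot,x)$, its right derivative at $0$ by $\alpha_0(x)$, and its asymptotic slopes by
\[\amin(x)=\lim_{q\to\infty}T(q,x)/q,\qquad\amax(x)=\lim_{q\to-\infty}T(q,x)/q.\]
Thus $T^*(\cdot,x)$ is strictly increasing on $(\amin(x),\alpha_0(x))$ and equals $-\infty$ outside $[\amin(x),\amax(x)]$.

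\begin{theorem}\label{thm:main}
Let $\mu$ be a Moran measure that is homogeneous at $x\in E$, for instance locally quasi-Bernoulli at $x$. Then
\begin{equation}\label{eq:main}
\fh(\alpha,x)=\fp(\alpha,x)=\inf_{q\in\R}\{q\alpha-\tau_q(\mu,x)\}=T^*(\alpha,x)
\end{equation}
in each of the following cases.
\begin{enumerate}
\item $\amin(x)<\alpha<\alpha_0(x)$, or $\alpha\notin[\amin(x),\amax(x)]$.
\item \textup{(S)} holds and $\alpha\notin\{\amin(x),\amax(x)\}$.
\item \textup{(S)} holds, $\mu$ is homogeneous at all points of $E$ near $x$, and $y\mapsto T^*(\alpha,y)$ is lower semicontinuous at $x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Suppose that \textup{(S)} holds and that the Moran measure $\mu$ is homogeneous at every point of $E$.
\begin{enumerate}
\item There is a set $M$, meagre in $E$, such that \eqref{eq:main} holds for all $\alpha\in\R$ at every $x\in E\setminus M$ with $\amin(x)<\amax(x)$.
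\item If $T(q,x)$ does not depend on $x$, then $\dimh(E_\alpha)=\dimp(E_\alpha)=\inf_{q\in\R}\{q\alpha-\tau_q(\mu,E)\}$ for all $\alpha\in\R$.
\end{enumerate}
\end{corollary}

\begin{remark}
For inhomogeneous Bernoulli products, homogeneity is necessary as well as sufficient. Let $E$ be a strongly separated self-similar set with all ratios equal to $\lambda$, and let $\mu_\iii=\prod_kp_{k,i_k}$ with $\inf p_{k,i}>0$. Put $t_n(q)=(n\log\lambda)^{-1}\sum_{k\le n}\log\sum_ip_{k,i}^q$, so that $\tau_q(\mu,x)=\liminf_nt_n(q)$. If $t_n$ converges pointwise, then $\mu$ is homogeneous and Corollary \ref{cor:all}(2) applies. For $\alpha$ that are derivatives of the spectrum, compare \cite[Theorem 1.2]{BT}. Conversely, running the proof of Lemma \ref{lem:upper} along a subsequence of generations gives $\dimh(E_\alpha)\le q\alpha-\limsup_nt_n(q)$. If \eqref{eq:formalism} holds at some $x$ for all $\alpha$, then Legendre duality yields $\tau_q(\mu,x)\ge\limsup_nt_n(q)$, so $t_n$ converges.
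\end{remark}

Cases (2) and (3) of the theorem rest on a lower bound that assumes no convergence of any kind.

\begin{proposition}\label{prop:lower}
Let $\mu$ be a Moran measure and suppose that \textup{(S)} holds. If $V$ is an open set meeting $E$ and $\lT(-1,V)>-\infty$, then
\[\dimh(E_\alpha\cap V)\ge\inf_{q\in\R}\{q\alpha-\uT(q,V)\}\qquad\text{for all }\alpha\in\R.\]
\end{proposition}

\begin{proof}
Fix $K\ge1$ with $\lT(-1,V)>-K$. To a word $\jjj\in\Gamma(r,V)$, with $r$ small, attach the ball $B=B(z,r^{1+\sigma(r)}/2)$, where $z$ is given by (S). Let $\FF$ consist of those attached balls that lie in $V$. It contains arbitrarily small balls.

Write $B\in\FF$ as $B(z,4R)$, and choose $\iii\in\Gamma(R)$ with $\iii\succeq\jjj$ and $z\in\pi([\iii])$. Then $E_\iii\subset B(z,R)$ and $\mu_\iii\le\mu(B)\le\mu_\jjj$. Since $R=r^{1+o(1)}$, we may apply \eqref{eq:K} at scale $r$ with arbitrarily small $\theta$ to obtain $\mu_\iii\ge r^{o(1)}\mu_\jjj$. Hence
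\begin{equation}\label{eq:attached}
\mu(B)=r^{o(1)}\mu_\jjj=R^{o(1)}\mu_\iii.
\end{equation}

Given $\theta$, let $\CC$ consist of the balls attached to the words $\kkk\in\Gamma(R^{1+\theta})$ with $\kkk\succeq\iii$. For small $R$ they belong to $\FF$, and they are disjoint by (S). They are centred in $B(z,R)$ and have radius $R^{1+\theta+o(1)}$. By \eqref{eq:attached}, their measures are $R^{o(1)}\mu_\kkk$. So (A1) holds, (A2) follows from \eqref{eq:K} with $K+1$ in place of $K$, and the sum in (A3) equals
\[R^{\theta(T_\iii(q)+s-q\alpha)+o(1)}\]
uniformly for $|q|\le1/\theta$. Suppose that $s+2\eps<\inf_q\{q\alpha-\uT(q,V)\}$ for some $\eps>0$. As the functions $T_\iii$ are $K$-Lipschitz, we have $T_\iii(q)\le q\alpha-s-\eps$ for all $|q|\le1/\theta$ once $R$ is small. Thus (A3) holds, and Theorem \ref{thm:steer} gives $\dimh(E_\alpha\cap V)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
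By Lemma \ref{lem:upper} and Theorem \ref{thm:Lq}(1), the four terms in \eqref{eq:main} are in nondecreasing order. It remains to prove that $\fh(\alpha,x)\ge T^*(\alpha,x)$. This is trivial if $\alpha\notin[\amin(x),\amax(x)]$. Write $\varphi(q)=q\alpha-T(q,x)$.

(1) We show that the spectrum is uniform at $x$ for every $q>0$. Let $V$ be as in \eqref{eq:hom}, and let $B=B(y,5R)\subset V$ be almost doubling. Some $\iii\in\Gamma(R)$ for which $E_\iii$ meets $B(y,R)$ satisfies $\mu_\iii\ge\mu(B(y,R))/N(R)\ge R^{o(1)}\mu(B)$. Since $E_\iii\subset B(y,2R)$, Lemma \ref{lem:sums}(2) gives
\[S_q(\mu,B(y,2R),R^{1+\theta})\ge R^{\theta(T(q,x)+\eps)+o(1)}\mu(B)^q.\]
For $A=B(y,3R)$ and $r=R^{1+\theta}$, each word in the sum $W^+$ extends some $\iii\in\Gamma(R)$ for which $E_\iii$ meets $B(y,4R)$. There are at most $R^{-o(1)}$ such words $\iii$. They satisfy $E_\iii\subset B$, and hence $\mu_\iii\le\mu(B)$. Lemma \ref{lem:sums}(1) gives
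\[S_q(\mu,B(y,3R),R^{1+\theta})\le R^{\theta(T(q,x)-\eps)-o(1)}\mu(B)^q.\]
As $T(q,x)=\tau_q(\mu,x)$, this is \eqref{eq:uniform} with $2\eps$ in place of $\eps$. If $\amin(x)<\alpha<\alpha_0(x)$, then $\varphi$ is strictly decreasing just to the right of $0$ and tends to $\infty$ as $q\to\infty$. So Theorem \ref{thm:uniform} applies with $q_1$ small and $q_2$ large.

(2) Let $\amin(x)<\alpha<\amax(x)$ and $\eps>0$. Then $\varphi(q)\to\infty$ as $|q|\to\infty$. Choose $q_1<q_0<q_2$ such that $\varphi(q_0)=T^*(\alpha,x)$ and both $\varphi(q_1)$ and $\varphi(q_2)$ exceed $\varphi(q_0)+2\eps$. Take a small neighbourhood $V$ as in \eqref{eq:hom} with $I=[q_1,q_2]$. For small $R$, the convex functions $q\mapsto q\alpha-T_\iii(q)$, $\iii\in\Gamma(R,V)$, are at least $T^*(\alpha,x)-\eps$ on $I$, and they are larger at $q_1$ and $q_2$ than at $q_0$. The lower bound therefore holds on all of $\R$. Proposition \ref{prop:lower} gives $\dimh(E_\alpha\cap V)\ge T^*(\alpha,x)-\eps$.

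(3) Let $V$ be a small open ball about $x$, and fix $q$ and $\eps$. Cover the compact set $E\cap\overline V$ by finitely many open neighbourhoods $V_y$ of its points $y$, with $\uT(q,V_y)\le T(q,y)+\eps$. For small $R$, every $E_\iii$ with $\iii\in\Gamma(R,V)$ lies in one of them. Hence $\uT(q,V)\le\sup_{y\in E\cap\overline V}T(q,y)$, and Proposition \ref{prop:lower} gives
\[\dimh(E_\alpha\cap V)\ge\inf_{y\in E\cap\overline V}T^*(\alpha,y).\]
Now let $V$ shrink to $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Claim (2) follows from Theorem \ref{thm:main}(3) and the compactness of $E$. We prove (1).

The function $T(q,\cdot)$ is continuous, because $\lT(q,V)\le T(q,y)\le\uT(q,V)$ for $y\in E\cap V$. Next, $T^*(\cdot,y)\ge0$ on $[\amin(y),\amax(y)]$. In the interior this follows from Theorem \ref{thm:main}(2), and at the endpoints from upper semicontinuity. If the interval is a single point $\alpha$, then $T(q,y)=\alpha(q-1)$ and $T^*(\alpha,y)=\alpha\ge0$. Together with concavity and $T(1,y)=0$, this gives
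\[\frac{T(q,y)}q\le\amin(y)\le\frac{T(q,y)}{q-1}\quad(q>1),\qquad\frac{T(q,y)}{q-1}\le\amax(y)\le\frac{T(q,y)}q\quad(q<0).\]
Hence $\amin$ and $\amax$ are continuous, and $g(y)=T^*(\amin(y),y)$ is upper semicontinuous.

Let $M_-$ consist of the discontinuity points of $g$, together with those local minimum points of $\amin$ near which $\amin$ is not constant. The first set is meagre by semicontinuity. Each point of the second lies, for some $U$ in a countable base of $E$, on the boundary of the relatively closed set $\{y\in U:\amin(y)=\inf_U\amin\}$. So $M_-$ is meagre.

Let $x\notin M_-$ and $\alpha=\amin(x)<\amax(x)$. If $\amin$ is constant near $x$, then $T^*(\alpha,\cdot)=g$ near $x$ and Theorem \ref{thm:main}(3) applies. Otherwise there are points $y_n\to x$ with $\amin(y_n)<\alpha<\amax(y_n)$. Put $\kappa_n=(\alpha-\amin(y_n))/(\amax(y_n)-\amin(y_n))$, so that $\kappa_n\to0$. By Theorem \ref{thm:main}(2) and the concavity of $T^*(\cdot,y_n)$,
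\[\fh(\alpha,x)\ge\limsup_{n\to\infty}\fh(\alpha,y_n)\ge\limsup_{n\to\infty}(1-\kappa_n)g(y_n)=g(x)=T^*(\alpha,x).\]
The same argument, with local maxima, gives a meagre set $M_+$ for $\amax$. Take $M=M_-\cup M_+$.
\end{proof}

\subsection{Sharpness}

The examples below all belong to the Bernoulli setting of Remark \ref{rem:KRS}. Given a continuous probability vector $(p_i)$ on $E$, we define the measure by $\mu_{\iii i}=p_i(y_\iii)\mu_\iii$, where $y_\iii$ is any point of $\pi([\iii])$.

It is well known that overlaps can spoil the formalism for negative $q$; see \cite{Sh,FL}. In the first example the pieces are disjoint. It shows that (S) cannot be weakened by letting $\sigma$ be a positive constant, however small, and that the bound $\alpha<\alpha_0(x)$ in Theorem \ref{thm:main}(1) is optimal.

\begin{example}\label{ex:sep}
Let $\eta>0$. We construct a measure on $\R^2$ and a point $x$ such that (S) holds with $\sigma\equiv2\eta$ and $\tau_q(\mu,x)=T(q,x)$ for all $q\in\R$, but
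\[E_\alpha\subset\{x\}\qquad\text{for all }\alpha\ge\alpha_0(x).\]
Thus \eqref{eq:formalism} fails on the whole of the nondegenerate interval $[\alpha_0(x),\amax(x))$, where $T^*(\alpha,x)>0$.

Let $m=2$ and $\lambda=1/10$. Choose positive integers $n_k$ such that $n_{k+1}>N_k$, where $N_k=\lceil(1+\eta)n_k\rceil$. The sets of generation $j$ are squares of side $\lambda^j$, starting from $[0,1]^2$. They are placed in their parents as follows.
\begin{itemize}
\item If $j$ lies in no interval $(n_k,N_k]$, the two children are at distance at least $\lambda^j$ from each other and from the boundary of the parent. We call such $j$ \emph{free}.
\item If $j=n_k+1$, the children of $E_\iii$ are mirror images in the vertical midline of $E_\iii$, at distance $\lambda^{N_k}$ from each other.
\item If $n_k+1<j\le N_k$, the children occupy the two corners on the side of the parent that faces this line. The upper one gets the letter $1$ inside $E_{\iii1}$, and the letter $2$ inside $E_{\iii2}$.
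\end{itemize}
Let $\bar\jjj$ be the word $\jjj$ with the two letters interchanged. If $|\iii|=n_k$ and $|\iii\jjj|=N_k$, then $E_{\iii\jjj}$ and $E_{\iii\bar\jjj}$ are mirror images, and their union has diameter at most $4\lambda^{N_k}$. Fix $x\in E$ and use the weights $p_1(y)=1/4+|y-x|/10$ and $p_2=1-p_1$. Then
\[\alpha_0(y)=\frac{\log(p_1(y)p_2(y))}{2\log\lambda}<\alpha_0(x)\qquad\text{for }y\ne x.\]

In a free generation $j$, the squares are at mutual distance at least $\lambda^j$. Every word of length $n$ has an extension of free length at most $(1+\eta)n+2$, which gives (S) with $\sigma\equiv2\eta$. For free $j$ we also have $S_q(\mu,A,\lambda^j/2)\ge\sum_{|\jjj|=j,\,E_\jjj\subset A}\mu_\jjj^q$ when $q<0$. By \eqref{eq:iterate} and Theorem \ref{thm:Lq}(1), $\tau_q(\mu,x)=T(q,x)$ for all $q$.

Now suppose that $\dimloc(\mu,y)=\alpha$, and let $y\in E_{\iii\jjj}$ with $|\iii|=n_k$ and $|\iii\jjj|=N_k$. Since $n_k$ is free, $\mu_\iii\ge\mu(B(y,\lambda^{n_k}/2))=\lambda^{\alpha n_k+o(n_k)}$. Hence
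\[\lambda^{\alpha N_k+o(n_k)}=\mu(B(y,4\lambda^{N_k}))\ge(\mu_{\iii\jjj}\mu_{\iii\bar\jjj})^{1/2}=\mu_\iii\lambda^{\alpha_0(y)(N_k-n_k)+o(n_k)}\ge\lambda^{\alpha n_k+\alpha_0(y)(N_k-n_k)+o(n_k)}.\]
Letting $k\to\infty$ gives $\alpha\le\alpha_0(y)$, and the claim follows.
\end{example}

The remaining examples are strongly separated and satisfy all of (M1)--(M8). They show that the endpoints cannot be included in Theorem \ref{thm:main}(2), or in \cite[Theorem 4.6]{KRS}, and that $\tau_q(\mu,x)$ does not determine the spectra there.

\begin{example}\label{ex:end}
Let $E\subset\R$ be the self-similar set generated by the intervals $[0,\frac15]$, $[\frac25,\frac35]$ and $[\frac45,1]$. Let $F$ be \emph{any} nonempty compact subset of $\pi(\{1,2\}^\N)$. Put $u(y)=\dist(y,F)/20$ and
\[(p_1,p_2,p_3)=(\tfrac25-u,\ \tfrac25-u,\ \tfrac15+2u),\qquad\alpha=\log(5/2)/\log5.\]
If $y\in E\setminus F$, then $\max_ip_i(y)<2/5$, and so $\ldimloc(\mu,y)>\alpha$. If $y\in F$, then the weights along its coding tend to $2/5$, and so $\dimloc(\mu,y)=\alpha$. Thus $E_\alpha=F$. For every $x\in F$, however, we have $\alpha=\amin(x)<\amax(x)$ and
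\[\inf_{q\in\R}\{q\alpha-\tau_q(\mu,x)\}=\inf_{q\in\R}\frac{\log(2+2^{-q})}{\log5}=\frac{\log2}{\log5},\]
whatever $F$ is. For $F=\{x\}$, both $\fh(\alpha,x)$ and $\fp(\alpha,x)$ vanish.
\end{example}

\begin{example}
The condition $\amin(x)<\amax(x)$ in Corollary \ref{cor:all}(1) cannot be dropped. Start from $[0,1]$, and replace each interval $[a,b]$ by two intervals of length $\lambda(a)(b-a)$ at its ends, where $\lambda(a)=1/4+a/12$. Use the weights $(\frac12,\frac12)$. Then $\dimloc(\mu,y)=\log2/\log(1/\lambda(y))$ is injective on $E$, so each level set has at most one point. But $T^*(\alpha,x)=\alpha>0$ for $\alpha=\dimloc(\mu,x)$. Hence \eqref{eq:formalism} fails for this $\alpha$ at every $x\in E$.
\end{example}

\begin{remark}
For general Moran measures we obtain sufficient conditions and not a characterisation. In particular, we do not determine the decreasing part of the spectrum when (S) fails. By Example \ref{ex:sep}, it then depends on the positions of the construction sets, and not only on their sizes and masses.
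\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} M. Arbeiter and N. Patzschke, \emph{Random self-similar multifractals}, Math. Nachr. \textbf{181} (1996), 5--42.

\bibitem{BDJS} J. Barral, A. Durand, S. Jaffard and S. Seuret, \emph{Local multifractal analysis}, Contemp. Math. \textbf{601} (2013), 31--64.

\bibitem{BQ} J. Barral and Y.-H. Qu, \emph{Localized asymptotic behavior for almost additive potentials}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 717--751.

\bibitem{Ba} L. Barreira, \emph{Nonadditive thermodynamic formalism: equilibrium and Gibbs measures}, Discrete Contin. Dyn. Syst. \textbf{16} (2006), 279--305.

\bibitem{BD} L. Barreira and P. Doutor, \emph{Almost additive multifractal analysis}, J. Math. Pures Appl. \textbf{92} (2009), 1--17.

\bibitem{BT} A. Batakis and B. Testud, \emph{Multifractal analysis of inhomogeneous Bernoulli products}, J. Stat. Phys. \textbf{142} (2011), 1105--1120.

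\bibitem{Bl} D. Blackwell, \emph{An analog of the minimax theorem for vector payoffs}, Pacific J. Math. \textbf{6} (1956), 1--8.

\bibitem{BMP} G. Brown, G. Michon and J. Peyri\`ere, \emph{On the multifractal analysis of measures}, J. Stat. Phys. \textbf{66} (1992), 775--790.

\bibitem{CM} R. Cawley and R. D. Mauldin, \emph{Multifractal decompositions of Moran fractals}, Adv. Math. \textbf{92} (1992), 196--236.

\bibitem{Fe} D.-J. Feng, \emph{Multifractal analysis of Bernoulli convolutions associated with Salem numbers}, Adv. Math. \textbf{229} (2012), 3052--3077.

\bibitem{FL} D.-J. Feng and K.-S. Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. \textbf{92} (2009), 407--428.

\bibitem{FY} J. M. Fraser and H. Yu, \emph{New dimension spectra: finer information on scaling and homogeneity}, Adv. Math. \textbf{329} (2018), 273--328.

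\bibitem{He} Y. Heurteaux, \emph{Estimations de la dimension inf\'erieure et de la dimension sup\'erieure des mesures}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{34} (1998), 309--338.

\bibitem{KLS} A. K\"aenm\"aki, B. Li and V. Suomala, \emph{Local dimensions in Moran constructions}, Nonlinearity \textbf{29} (2016), 807--822.

\bibitem{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Local multifractal analysis in metric spaces}, Nonlinearity \textbf{26} (2013), 2157--2173. Statements and numbering refer to arXiv:1209.3648.

\bibitem{KRS2} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Local homogeneity and dimensions of measures}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{16} (2016), 1315--1351.

\bibitem{Sh} P. Shmerkin, \emph{A modified multifractal formalism for a class of self-similar measures with overlap}, Asian J. Math. \textbf{9} (2005), 323--348.

\end{thebibliography}

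\end{document}
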